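\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A short proof of the deformation classification\\ of real ruled manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: projective bundle, real structure, deformation.}
\footnotetext{AMS Classification: 14P25, 14J10, 32G05.}}

\noindent{\bf Abstract:}

We give a short proof of Welschinger's theorem that, within a complex deformation class, a real ruled manifold is determined up to real deformation by the topology of its involution. The proof rests on one winding number and one linear interpolation. It also shows that the theorem needs a hypothesis on orientations in exactly one family of cases.

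\section*{Introduction}

A {\it real structure} on a complex manifold $X$ is an antiholomorphic involution $c$; its fixed locus $\R X$ is the {\it real part}. The equivariant diffeomorphism type of $(X,c)$ is constant in real families, and one asks whether it determines the real deformation class once the complex one is given. This property is called quasi-simplicity, see the survey \cite{Kh}. It was proved for rational surfaces by Degtyarev and Kharlamov \cite{DK} and for minimal ruled surfaces by Welschinger \cite{W1}, who then treated higher dimensions in \cite{W2}.

By a {\it ruled manifold} of dimension $n\geq 2$ we mean a holomorphic $\C P^{n-1}$-bundle over a compact connected complex curve, its {\it base}. It has a degree in $\Z/n\Z$, see \S\ref{ruled}. Call a real ruled manifold {\it exceptional} if $4$ divides $n$, its degree is $n/2$, and its base has no real point. We prove the main theorem of \cite{W2} in the following form.

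\begin{theo}\label{main}
Let $X$ and $X'$ be real ruled manifolds. The following are equivalent.
\begin{enumerate}
\item $X$ and $X'$ are deformation equivalent over $\R$.
\item $X$ and $X'$ are deformation equivalent over $\C$, and there is an equivariant diffeomorphism $X\to X'$ which preserves the complex orientations.
\end{enumerate}
If $X$ is not exceptional, the condition on orientations can be deleted.
\end{theo}

Theorem 0.1 of \cite{W2} is stated with no condition on orientations. Read literally, it is false for every exceptional manifold (Proposition \ref{counter}). Theorem \ref{main} gives it in all other cases, and gives its oriented version without exception. We also obtain the explicit classification of \cite{W2}, with the same correction (Theorem \ref{real}).

The proof in \cite{W2} degenerates a vector bundle to a sum of bundles of rank one or two, and then normalizes the summands by elementary transformations. It relies on the study of ruled surfaces in \cite{W1}, on the components of real Jacobians, and on the connectedness of the moduli spaces of real curves. None of this is used here. Instead, we look for an equivariant diffeomorphism which is holomorphic along the fibers. The only obstruction is a winding number modulo $n$, and twice this number is the difference of the degrees. Once the diffeomorphism is found, the two complex structures are joined by a straight line, which deforms the base and the bundle together. Apart from standard facts on surfaces and bundles, we use the Newlander--Nirenberg theorem and the classical description of the action of a real structure on the homology of a curve.

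These ideas have close precedents. The affine space of holomorphic structures on a bundle over a curve is the starting point of Atiyah and Bott \cite{AB}, and scaling a Beltrami differential is a standard device of Teichm\"uller theory. Over a fixed real curve, Biswas, Huisman and Hurtubise \cite{BHH} classified real and quaternionic vector bundles topologically, using a decomposition of the curve with two conjugate $2$-cells. Biswas, Garc\'{\i}a-Prada and Hurtubise \cite{BGH} extended this to reductive groups, including $PGL_n(\C)$, and proved that the resulting moduli spaces are connected in genus at least two. We borrow their cell decomposition and carry out directly the one computation that we need. The intersection number modulo $2n$ in \S\ref{empty} is the one used for degree zero in \cite[Proposition 3.7]{W2}.

Section 1 contains the preliminaries and defines the obstruction. The classification is stated in Section 2, and the proofs occupy Section 3.

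\section{Real ruled manifolds and smooth isomorphisms}

\subsection{Ruled manifolds}\label{ruled}

Let $p:X\to B$ be a ruled manifold of dimension $n$ over a curve of genus $g$. As is well known, $X$ is the bundle $P(E)$ of lines in a holomorphic vector bundle $E$ of rank $n$, unique up to tensoring by a line bundle. The {\it degree} $\deg X$ is the class of $\deg E$ modulo $n$. Let $f\in H^2(X;\Z)$ be dual to a fiber and let $h=c_1(\cO_{P(E)}(1))$. With coefficients in $\Z$ or $\Z/2\Z$, the map $p^*$ is injective on cohomology and bijective on $H^1$. The usual formulas for a projective bundle give
\begin{equation}\label{ring}
\begin{gathered}
H^2(X;\Z)=\Z h\oplus\Z f,\qquad f^2=0,\qquad h^{n-1}f=1,\qquad h^n=-\deg E,\\
c_1(X)=nh+(\deg E+2-2g)f .
\end{gathered}
\end{equation}
Primes will refer to a second ruled manifold $X'$.

\begin{lemma}\label{fiber}
Let $\varphi:X\to X'$ be a homeomorphism. Then $g=g'$, and $\varphi^*f'=\pm f$ if $(n,g)\neq(2,0)$.
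\end{lemma}

\begin{proof}
We have $b_1(X)=2g$. If $g\geq1$, the products of two classes in $H^1(X;\Z)$ generate $\Z f$. If $n\geq3$, then $\Z f$ is the set of classes of square zero in $H^2(X;\Z)$, since $(uh+vf)^2h^{n-3}f=u^2$.
\end{proof}

\subsection{Real structures on ruled manifolds}\label{structures}

If $(n,g)\neq(2,0)$, every antiholomorphic map $\C P^{n-1}\to B$ is constant. A real structure on $X$ therefore permutes the fibers and induces a real structure on $B$. If $(n,g)=(2,0)$, then $X$ is a Hirzebruch surface, and the same holds unless $X=\C P^1\times\C P^1$ and the two rulings are exchanged. Such a real structure is conjugate to $(x,y)\mapsto(\bar y,\bar x)$, and its real part is a sphere. We set it aside until \S\ref{end}. All real structures will be denoted by $c$.

An {\it oval} is a component $C$ of $\R B$. Its {\it type} is empty, orientable or non-orientable, according to the nature of $\R X\cap p^{-1}(C)$. Following \cite{W2}, the {\it topological type} of $X$ is $(t,k,g,\mu,\epsilon)$. Here $\mu$ is the number of ovals, $t$ and $k$ count those of orientable and non-orientable type, and $\epsilon$ records whether $B$ is {\it dividing}, that is, whether $B\setminus\R B$ is disconnected.

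\begin{lemma}\label{oval}
Over an oval $C$, the involution $c$ lifts to a continuous antilinear automorphism $J$ of $E|_C$ with $J^2=\pm1$. The type of $C$ determines $X|_C$ as a topological projective bundle with involution. For odd $n$, all ovals have non-orientable type.
\end{lemma}

\begin{proof}
The antilinear lifts of $c$ to the fibers of $E|_C$ form a principal $\C^*$-bundle over a circle, so there is a continuous lift $J$. On each fiber $J^2$ is a scalar which commutes with $J$, hence is real. After rescaling, $J^2=\pm1$.

If $J^2=-1$, then $n$ is even and the type is empty. In this case $E|_C$ is a quaternionic vector bundle over a circle, so it is trivial.

If $J^2=1$, then $E|_C=F\otimes\C$ for a real vector bundle $F$, and the real part is $P(F)$. Either $F$ is trivial or its monodromy is a reflection. For even $n$, a reflection reverses the orientation of $\R P^{n-1}$, so the type distinguishes the two cases. For odd $n$, the fiber $\R P^{n-1}$ is non-orientable, and tensoring by the M\"obius line bundle exchanges the two cases without changing $X|_C$.
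\end{proof}

\subsection{Smooth isomorphisms}\label{smooth}

A {\it smooth isomorphism} $X\to X'$ is a diffeomorphism which covers an orientation-preserving diffeomorphism $B\to B'$ and is biholomorphic on each fiber. It is {\it real} if it commutes with $c$.

Assume that $X$ and $X'$ have the same dimension and topological type. The compact surface $B/c$ has Euler characteristic $1-g$ and $\mu$ boundary circles, and it is orientable exactly when $B$ is dividing. By the classification of surfaces, there is a diffeomorphism $B/c\to B'/c$ which matches the types of the ovals. We take it to be a product in collars of the boundaries. Now $B$ is the orientation cover of $B/c$, with the two points over each boundary point identified. The diffeomorphism therefore lifts to an equivariant orientation-preserving diffeomorphism $B\to B'$. We use it to view $X'$ as a smooth projective bundle over $B$.

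Present $B/c$ as a polygon with some sides identified in pairs. This lifts to a cell decomposition of $B$, with an invariant graph $\Gamma\supset\R B$ as $1$-skeleton and two open $2$-cells $U$ and $c(U)$. Let $D$ be the closed unit disc and $\chi:D\to B$ an orientation-preserving characteristic map of $U$. The loop $\chi|_{\partial D}$ runs exactly once through each edge contained in $\R B$.

An {\it isomorphism over} an invariant subset $A\subset B$ is a continuous family $s$ of projective isomorphisms $s_x:X_x\to X'_x$, $x\in A$. It is {\it real} if $s_{c(x)}=c\,s_x\,c$. A real isomorphism over $\Gamma$ always exists. Indeed, Lemma \ref{oval} provides one over $\R B$. The remaining vertices and edges come in conjugate pairs. Since $PGL_n(\C)$ is connected, we can extend $s$ over one member of each pair, and then over the other by symmetry.

Recall the isomorphism $\pi_1(PGL_n(\C))\cong\Z/n\Z$: lift a loop to a loop in $GL_n(\C)$ and take the winding number of the determinant modulo $n$. In trivializations of $\chi^*X$ and $\chi^*X'$, an isomorphism $s$ over $\Gamma$ becomes a loop $\gamma:\partial D\to PGL_n(\C)$. Its class
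$$o(s)\in\Z/n\Z$$
is the {\it obstruction} of $s$. It is independent of the trivializations because $D$ is contractible, and it is additive under composition.

\begin{prop}\label{obstruction}
Let $s$ be a real isomorphism over $\Gamma$.
\begin{enumerate}
\item We have $2\,o(s)=\deg X'-\deg X$.
\item If $o(s)=0$, there is a real smooth isomorphism $X\to X'$.
\end{enumerate}
\end{prop}

\begin{proof}
1. The map $z\mapsto c(\chi(\bar z))$ is an orientation-preserving characteristic map of $c(U)$. Carry the trivializations over to this cell, using $c$ and the complex conjugation of $\C P^{n-1}$. The loop defined by $s$ is then $z\mapsto\overline{\gamma(\bar z)}$. Each of the two conjugations changes the sign of the winding number, so this loop also has class $o(s)$.

Since $\Gamma$ is a graph, $s$ lifts to a linear isomorphism $E|_\Gamma\to E'|_\Gamma$. Its determinant is a nowhere vanishing section of $\det E'\otimes\det E^*$ over $\Gamma$. The winding numbers of this section around the two cells add up to $\deg E'-\deg E$, and each is congruent to $o(s)$.

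2. Extend $s$ over $U$, and then over $c(U)$ by symmetry. It remains to make $s$ smooth. Let $I\to B$ be the smooth bundle of projective isomorphisms $X_x\to X'_x$, and let $\psi:I\to\R^N$ be a proper embedding. The map $\alpha\mapsto(\psi(\alpha),\psi(c\alpha c))$ embeds $I$ in $\R^N\times\R^N$, equivariantly for the exchange of the factors. Approximate $s:B\to\R^{2N}$ by a smooth map, average to make it equivariant, and replace its value at each $x$ by the nearest point of $I_x$. For a close enough approximation, the result is a smooth equivariant section of $I$.
\end{proof}

\section{Statements of the results}

\subsection{Deformation over $\C$}\label{overC}

A {\it deformation} is a proper holomorphic submersion $\pi$ from a complex manifold $Y$ to a disc centered at $0\in\C$. It is {\it real} if $Y$ has a real structure with $\pi\circ c=\bar\pi$, and its {\it real fibers} are then those over real numbers. {\it Deformation equivalence} over $\C$ (resp.\ over $\R$) is the equivalence relation generated by being isomorphic to fibers of one deformation (resp.\ to real fibers of one real deformation).

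By Ehresmann's theorem, deformation equivalent manifolds are related by a diffeomorphism which preserves the orientation and $c_1$. Over $\R$ it can be chosen equivariant, by integrating an invariant vector field. The next result is known, see \cite[\S2.1]{W2} and the reference there. We include a proof since it takes only a few lines.

\begin{theo}\label{complex}
The dimension, the genus of the base and the degree form a complete set of invariants of ruled manifolds under deformation over $\C$.
\end{theo}

\subsection{Deformation over $\R$}\label{overR}

\begin{theo}\label{real}
Let $X$ and $X'$ be real ruled manifolds with the same dimension $n$, the same degree and the same topological type. They are real fibers of a single real deformation in each of the following cases:
\begin{enumerate}
\item $\R B\neq\emptyset$, or $n$ is odd;
\item $\R B=\emptyset$, $n$ is even, $X$ is not exceptional, and $X/c$ is homeomorphic to $X'/c$.
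\end{enumerate}
Conversely, deformation equivalence over $\R$ preserves the degree, the homeomorphism type of the quotient and, if $(n,g)\neq(2,0)$, the topological type.
\end{theo}

\begin{rem}
The restriction $(n,g)\neq(2,0)$ is due to $\C P^1\times\C P^1$, whose two rulings can have different real curves as bases. The degrees and topological types which actually occur are listed in \cite[\S2.2]{W2}. We do not use that list.
\end{rem}

For each $g$, fix a real curve $B$ of genus $g$ with $\R B=\emptyset$, and a point $x_0\in B$. For $a\in\Z$, put
$$E_a=\cO_B\big(a x_0+a\,c(x_0)\big)\oplus\cO_B^{\,n-1},\qquad X_a=P(E_a).$$
The divisor being invariant, $c$ lifts to an antilinear involution of $E_a$. Thus $X_a$ is a real ruled manifold of degree $2a$.

\begin{prop}\label{counter}
Suppose that $4$ divides $n$. Then $X_{n/4}$ and $X_{-n/4}$ are deformation equivalent over $\C$ and equivariantly diffeomorphic, but they are not deformation equivalent over $\R$. Every exceptional manifold with the same $n$ and $g$ is deformation equivalent over $\R$ to one of them.
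\end{prop}

\section{Proofs of the theorems}

\subsection{From smooth isomorphisms to deformations}

We use the Newlander--Nirenberg theorem \cite{NN} in the following form. If a smooth subbundle $\cD\subset TY\otimes\C$ is closed under brackets and $\cD\oplus\overline{\cD}=TY\otimes\C$, then $\cD=T^{0,1}Y$ for a complex structure on $Y$.

\begin{prop}\label{line}
If there is a smooth isomorphism $X\to X'$, then $X$ and $X'$ are fibers of one deformation. If there is a real one, they are real fibers of one real deformation.
\end{prop}

\begin{proof}
Use the isomorphism to regard $X$ and $X'$ as two complex structures on one manifold. Near any point, take holomorphic coordinates $(z,w)$ for $X$ and $(z',w')$ for $X'$, where $z,z'$ come from the bases and $w,w'\in\C^{n-1}$. By hypothesis, $z'$ is a smooth function of $z$ alone with $|z'_{\bar z}|<|z'_z|$, and $w'$ is holomorphic in $w$ with invertible Jacobian $w'_w$. The bundle $T^{0,1}X'$ is the common kernel of $dz'$ and $dw'$. It is therefore spanned by the $\partial_{\bar w_j}$ and by $\partial_{\bar z}+V$, where
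$$V=\nu\,\partial_z+\sum_j v_j\,\partial_{w_j},\qquad
\nu=-z'_{\bar z}/z'_z,\qquad v=-(w'_w)^{-1}(w'_{\bar z}+\nu w'_z).$$
The coefficients of $V$ are holomorphic in $w$. We also see that $T^{0,1}X'$ is the graph of a globally defined bundle map $\Theta:T^{0,1}X\to T^{1,0}X$, given locally by $V\,d\bar z$. The function $|\nu|$ does not depend on the coordinates and is less than $1$. As $B$ is compact, we can fix $r>1$ with $r|\nu|<1$ everywhere.

On $Y=X\times\{\lambda\in\C : |\lambda|<r\}$, let $\cD$ be spanned by $\partial_{\bar\lambda}$ and the graph of $\lambda\Theta$. It has the local frame
$$\partial_{\bar\lambda},\qquad \partial_{\bar w_1},\ \dots,\ \partial_{\bar w_{n-1}},\qquad \partial_{\bar z}+\lambda V .$$
These vector fields commute, since the coefficients of $\lambda V$ are holomorphic in $(\lambda,w)$. With their conjugates they form a frame of $TY\otimes\C$, since $|\lambda\nu|<1$. So $\cD$ defines a complex structure on $Y$. The function $\lambda$ is a proper holomorphic submersion, and its fibers over $0$ and $1$ are $X$ and $X'$.

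In the real case, the antilinear map $\xi\mapsto\overline{c_*\xi}$ preserves $T^{0,1}X$, $T^{1,0}X$ and the graph of $\Theta$. Hence it commutes with $\Theta$ and carries the graph of $\lambda\Theta$ to that of $\bar\lambda\Theta$. It follows that $(y,\lambda)\mapsto(c(y),\bar\lambda)$ is a real structure on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Let $\varphi:X\to X'$ be a diffeomorphism which preserves the orientation and $c_1$. By Lemma \ref{fiber}, $g=g'$. If $n=2$, then \eqref{ring} shows that the degree vanishes exactly when $c_1$ is divisible by $2$. If $n\geq3$, then $\varphi^*f'=\pm f$, and the sign is $+$ because $c_1^{n-1}f=n^{n-1}$ on both manifolds. Reducing $c_1$ modulo $n$ gives $\deg X=\deg X'$.

Conversely, if the invariants agree, we may assume that $\deg E=\deg E'$. Smooth complex vector bundles on a closed oriented surface are classified by rank and degree, so Proposition \ref{line} applies.
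\end{proof}

\subsection{When the base has real points or the dimension is odd}

\begin{proof}[Proof of Theorem \ref{real}, case 1]
Choose a real isomorphism $s$ over $\Gamma$. By Proposition \ref{obstruction}, $2\,o(s)=0$. If $o(s)=0$, which is automatic for odd $n$, Propositions \ref{obstruction} and \ref{line} finish the proof.

Otherwise $n$ is even, $o(s)=n/2$ and $\R B\neq\emptyset$. Let $R_\theta$ be the block diagonal matrix made of $n/2$ plane rotations of angle $\theta$. Take an arc inside an edge of $\R B$, parametrized by $\theta\in[0,\pi]$. Over this arc, $E$ has a frame in which the map $J$ of Lemma \ref{oval} is $v\mapsto\bar v$ or $v\mapsto R_{\pi/2}\bar v$. In both cases $R_\theta$ commutes with $J$, and $R_0=1$ and $R_\pi=-1$ act trivially on $\C P^{n-1}$. Replacing $s$ by $s\circ R_\theta$ along the arc thus gives another real isomorphism over $\Gamma$.

The loop $(R_\theta)_{0\leq\theta\leq\pi}$ of $PGL_n(\C)$ lifts to the loop $e^{i\theta}R_\theta$ of $GL_n(\C)$, whose determinant $e^{in\theta}$ winds $n/2$ times. Since $\chi|_{\partial D}$ runs through the arc once, the new obstruction is $n/2\pm n/2=0$ in $\Z/n\Z$. We conclude as before.
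\end{proof}

\subsection{When the base has no real point}\label{empty}

A topological complex line bundle over $X$ or $B$ is called {\it real} if $c$ lifts to an antilinear involution of it. The first Chern classes of the real line bundles over $X$ form a subgroup $\Lambda(X)\subset H^2(X;\Z)$, which is preserved by equivariant homeomorphisms.

\begin{lemma}\label{models}
If $\R B=\emptyset$, there is a real smooth isomorphism $X_a\to X$ for every integer $a$ in some class modulo $n$. Moreover, $\Lambda(X_a)=\Z h\oplus2\Z f$.
\end{lemma}

\begin{proof}
Identify the bases as in \S\ref{smooth}, and choose the cells so that $x_0\in U$. The canonical meromorphic section of $\cO_B(ax_0+a\,c(x_0))$ defines a real isomorphism $\iota_a:X_0\to X_a$ over $\Gamma$. This section has order $a$ at $x_0$, so $o(\iota_a)=a$. Take any real isomorphism $s:X_0\to X$ over $\Gamma$. Whenever $a\equiv o(s)$, the obstruction of $s\circ\iota_a^{-1}$ vanishes and Proposition \ref{obstruction} applies.

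The bundles $\cO(1)$ and $p^*\cO_B(x_0+c(x_0))$ over $X_a$ are real, so $h$ and $2f$ lie in $\Lambda(X_a)$. Conversely, restrict a real line bundle of class $uh+vf$ to the invariant section of $X_a$ given by a trivial summand of $E_a$. We get a real line bundle of degree $v$ over $B$. Since $c$ acts freely on the cells, this bundle has a nowhere vanishing equivariant section over $\Gamma$. As in Proposition \ref{obstruction}, its winding numbers around $U$ and $c(U)$ are equal. Their sum $v$ is therefore even.
\end{proof}

\begin{prop}\label{sign}
Let $n$ be even and let $\varphi:X_a\to X_b$ be an equivariant homeomorphism. Then $a\equiv b \pmod n$ in each of the following cases:
\begin{enumerate}
\item $\varphi$ preserves the orientations;
\item $X_a$ and $X_b$ have the same degree and are not exceptional.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma=\pm1$ be the degree of $\varphi$. By Lemma \ref{models}, $\varphi^*h=uh+2vf$ for some integers $u,v$. Taking $n$-th powers and using \eqref{ring}, we find
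$$-2\sigma b=-2a\,u^n+2n\,u^{n-1}v .$$
If $n>2$, then $u=\pm1$, because $\varphi^*h$ and $\varphi^*f=\pm f$ form a basis of $H^2(X_a;\Z)$. If $n=2$, then $u$ is odd, because $\varphi^*h$ is primitive. In both cases $u^n\equiv1\pmod n$, so that
$$\sigma b\equiv a\pmod n .$$
This settles the first case. In the second, suppose that $a\not\equiv b$. Then $b\equiv-a$. Also $b\equiv a+n/2$, since $2a\equiv2b$. So the degree $2a$ is congruent to $n/2$ modulo $n$. This forces $n/2$ to be even, and $X_a$ is exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}, case 2]
The map $X\to X/c$ is a double cover, and the subgroup $\pi_1(X)\subset\pi_1(X/c)$ depends only on the space $X/c$. Indeed, it is trivial if $g=0$. If $g\geq1$, then $\pi_2(X)\cong\Z$ is generated by a line in a fiber and injects into $H_2(X;\Z)$. As $c$ reverses the orientation of lines, $\pi_1(X)$ is the kernel of the action of $\pi_1(X/c)$ on $\pi_2(X/c)$.

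A homeomorphism $X/c\to X'/c$ therefore lifts to an equivariant homeomorphism $X\to X'$. By Lemma \ref{models} and Proposition \ref{sign}, both manifolds have a real smooth isomorphism with the same $X_a$. Proposition \ref{line} concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Both manifolds have degree $n/2$, so they are deformation equivalent over $\C$ by Theorem \ref{complex}. By averaging, choose a Hermitian metric on $E_a$ whose norm is invariant under the involution. Then $v\mapsto\langle\,\cdot\,,v\rangle$ is an equivariant antilinear isomorphism $E_a\to E_a^*=E_{-a}$, and it induces an equivariant diffeomorphism $X_a\to X_{-a}$. (Without involutions, the diffeomorphism between manifolds of opposite degrees goes back to Brieskorn \cite{Br}.)

A deformation equivalence over $\R$ would give an equivariant diffeomorphism which preserves the orientations. Proposition \ref{sign} would then give $n/4\equiv-n/4\pmod n$, which is false. The last assertion follows from Lemma \ref{models} and Proposition \ref{line}, since the solutions of $2a\equiv n/2\pmod n$ are $a\equiv\pm n/4$.
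\end{proof}

\subsection{Recovering the topological type}\label{end}

We need one classical fact, which is read off from the normal form of the action of $c$ on $H_1(B;\Z)$, see \cite[Proposition 2.2]{V} or \cite[\S2]{KK}. {\it If a real curve $B$ of genus $g$ has $\mu>0$ ovals, then $1+c^*$ has rank $g+1-\mu$ on $H^1(B;\Z/2\Z)$, and $B$ is dividing if and only if $\alpha\cup c^*\alpha=0$ for all $\alpha$ in this group.}

\begin{lemma}\label{type}
If $(n,g)\neq(2,0)$, equivariantly homeomorphic real ruled manifolds have the same topological type.
\end{lemma}

\begin{proof}
The numbers $t$ and $k$ count the orientable and non-orientable components of $\R X$. By Lemma \ref{fiber}, $g$ and $\pm f$ are preserved. If $B$ has a real point $x$, the real bundle $p^*\cO_B(x)$ shows that $f\in\Lambda(X)$. If it has none, then $f\notin\Lambda(X)$ by Lemma \ref{models}. So the condition $\mu=0$ is preserved, and in that case $B$ is not dividing. If $\mu>0$, the fact just quoted recovers $\mu$ and $\epsilon$ from the action of $c$ on the ring $H^*(X;\Z/2\Z)$, because $p^*$ is bijective on $H^1$ and injective on $H^2$.
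\end{proof}

Together with Ehresmann's theorem and Theorem \ref{complex}, this proves the converse part of Theorem \ref{real}.

\begin{proof}[Proof of Theorem \ref{main}]
We saw in \S\ref{overC} that the first condition implies the second. Conversely, let $X$ and $X'$ be deformation equivalent over $\C$, and let $\varphi:X\to X'$ be an equivariant homeomorphism, which preserves the orientations if $X$ is exceptional. By Theorem \ref{complex}, the two manifolds have the same $n$, $g$ and degree.

Suppose that they also have the same topological type. If $\R B\neq\emptyset$ or $n$ is odd, case 1 of Theorem \ref{real} applies. Otherwise, Lemma \ref{models} and Proposition \ref{sign} give a real smooth isomorphism $X\to X'$, and Proposition \ref{line} applies.

By Lemma \ref{type}, only the case $(n,g)=(2,0)$ remains. If the real parts are spheres, they are not circle bundles over ovals, so both real structures are conjugate to the one set aside in \S\ref{structures}. If the real parts are non-empty and are not spheres, both bases are $\C P^1$ with one oval, and the topological types agree.

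Finally, if the real parts are empty, we can choose rulings whose bases have no real point, so that the topological types agree again. Indeed, suppose that $\R X=\emptyset$ and $\R B\neq\emptyset$. Then $X$ has no invariant section. Every Hirzebruch surface other than $\C P^1\times\C P^1$ has a unique section of negative square, which is invariant. So $X=\C P^1\times\C P^1$ with a product real structure. One of the two factors has no real point, and we take it as the base.
\end{proof}

\end{document}
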